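\documentclass[12pt,reqno]{amsart}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks[2]

\title{On the Weighted Propeller Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the propeller theorem to arbitrary positive weights: a weighted sum of the squared lengths of the Gaussian moments of a partition is maximized only by two half spaces or by three planar sectors. This gives a closed formula for the Khot--Naor constant $C(B)$ of every diagonal matrix $B$, and the sharp bound on sums of $q$th powers of the moments for all $q\geq2$. Equal weights give a proof of the bound $9/(8\pi)$ that needs no computer in any dimension. We also show that three sets are optimal when $B$ is entrywise close to the identity, with a tolerance independent of the size of $B$, which answers a question of Heilman. Lastly, we prove dimension-free stability of the propeller, with the optimal exponent.
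\end{abstract}
\maketitle

\section{Statement and proof structure}

Write $\gamma_n$ for the standard Gaussian measure on $\R^n$ and $\|\cdot\|$ for the Euclidean norm. Partitions are measurable and may contain empty sets. Given a partition $\A=(A_1,\ldots,A_N)$ of $\R^n$ and a positive semidefinite $N\times N$ matrix $B=(b_{ij})$, set
\[
\begin{gathered}
z_i:=\int_{A_i}x\,d\gamma_n(x),\qquad p_i:=\gamma_n(A_i),\\
F_B(\A):=\sum_{i,j=1}^N b_{ij}\ip{z_i}{z_j},\qquad
C(B):=\sup_{n\geq1}\sup_{\A}F_B(\A).
\end{gathered}
\]
Let $\T:=\{\beta\in[0,\pi/2]^3\colon \beta_1+\beta_2+\beta_3=\pi\}$. A \emph{propeller} with half angles $\beta\in\T$ is a partition of a plane into three sectors at the origin with angles $2\beta_1,2\beta_2,2\beta_3$, multiplied by the orthogonal complement of that plane. Let $K$ be the symmetric function given for $b_1\geq b_2\geq b_3>0$ by
\[
K(b_1,b_2,b_3):=
\begin{cases}
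\dfrac{(b_1b_2+b_1b_3+b_2b_3)^2}{4b_1b_2b_3},&\text{if }\ \dfrac1{b_3}<\dfrac1{b_1}+\dfrac1{b_2},\\[3mm]
b_1+b_2,&\text{otherwise.}
\end{cases}
\]

\begin{theorem}[Weighted Propeller Theorem]\label{main}
Let $N\geq3$ and $b_1\geq b_2\geq\cdots\geq b_N>0$. Every partition $(A_1,\ldots,A_N)$ of every $\R^n$ satisfies
\begin{equation}\label{maineq}
\sum_{i=1}^N b_i\|z_i\|^2\leq\frac{K(b_1,b_2,b_3)}{2\pi}=C(\operatorname{diag}(b_1,\ldots,b_N)).
\end{equation}
\end{theorem}

\begin{remark}\label{unique}
Up to null sets and permutations of sets of equal weight, the equality cases in \eqref{maineq} are as follows. If $1/b_1,1/b_2,1/b_3$ are the sides of a nondegenerate triangle, then $(A_1,A_2,A_3)$ is a propeller, and $2\beta_i$ is the exterior angle of that triangle opposite the side $1/b_i$. Otherwise $A_1,A_2$ are complementary half spaces through the origin. All other sets are empty.
\end{remark}

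Khot and Naor introduced $C(B)$ in their work on kernel clustering \cite{KN,KN13}. They computed $C(I_3)$ and $C(\operatorname{diag}(1,1,c))$, and conjectured that $C(I_N)=9/(8\pi)$ for all $N\geq3$. Heilman, Jagannath and Naor \cite{HJN} gave a computer-assisted proof in $\R^3$. OpenAI \cite{OAI} deduced the conjecture in all dimensions from that case. Heilman \cite{H} then simplified the deduction, found the equality cases, and treated $\R^3$ by classifying critical points. The theorem of \cite{OAI,H} is the case $b_1=\cdots=b_N$ of Theorem \ref{main}. We borrow several ideas from these two papers, as indicated below, but we assume neither their theorem nor that of \cite{HJN}.

Having all weights at our disposal, we can dominate any partition by a single propeller.

\begin{corollary}\label{major}
For any partition with $\|z_1\|\geq\|z_2\|\geq\cdots$, there is a propeller whose moments satisfy $\|z_1^*\|\geq\|z_2^*\|\geq\|z_3^*\|$ and
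\[
\|z_1\|\leq\|z_1^*\|,\qquad \|z_2\|\leq\|z_2^*\|,\qquad \sum_{i=1}^N\|z_i\|^2\leq\sum_{i=1}^3\|z_i^*\|^2.
\]
Consequently, for every $q\geq2$,
\[
\sup_{n,N,\A}\ \sum_{i=1}^N\|z_i\|^q=(2\pi)^{-q/2}\max\big(2,\ 3\,(3/4)^{q/2}\big).
\]
\end{corollary}

So the $120$ degree propeller stays optimal up to $q=\log(9/4)/\log(4/3)\approx2.819$, and two half spaces are optimal from there on.

The probabilistic and analytic forms of the propeller theorem extend as well.

\begin{corollary}\label{forms}
Let $b_1,\ldots,b_N$ be as in Theorem \ref{main} and let $K=K(b_1,b_2,b_3)$. Both inequalities below hold, and their constants are optimal.
\begin{itemize}
\item For every mean zero Gaussian vector $(g_1,\ldots,g_N)$,
\[
\big(\E\max_{i}g_i\big)^2\leq\frac{K}{2\pi}\sum_{i=1}^N\frac{\E g_i^2}{b_i}.
\]
\item For every positive semidefinite $m\times m$ matrix $(a_{ij})$,
\[
\max_{w_1,\ldots,w_m\in S^{m-1}}\sum_{i,j=1}^m a_{ij}\ip{w_i}{w_j}
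\leq\frac{2\pi}{K}\max_{S_1,\ldots,S_N}\sum_{\ell=1}^N b_\ell\sum_{i,j\in S_\ell}a_{ij},
\]
where $S_1,\ldots,S_N$ ranges over partitions of $\{1,\ldots,m\}$.
\end{itemize}
\end{corollary}

Heilman \cite[Section 1.2]{H} asked for a notion of closeness to the identity under which $C(B)$ reduces to a lower-dimensional problem. We show that entrywise closeness is enough, uniformly in $N$. The same is true near any diagonal matrix whose optimal partition has three sets.

\begin{theorem}\label{near}
For each $\theta\in[1/2,1)$ there is $\varepsilon>0$, depending only on $\theta$, with the following property. Let $N\geq3$ and let $B$ be positive semidefinite, with $b_{11}\geq\cdots\geq b_{NN}>0$ and
\[
\frac1{b_{33}}\leq\theta\Big(\frac1{b_{11}}+\frac1{b_{22}}\Big),\qquad |b_{ij}|\leq\varepsilon b_{11}\quad\forall\,i\neq j.
\]
Then every partition with $F_B(\A)=C(B)$ has exactly three sets of positive measure, and they form a propeller. In particular, if $\max_{i,j}|b_{ij}-\delta_{ij}|$ is smaller than a universal positive constant, then
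\begin{equation}\label{nearformula}
C(B)=\frac1{2\pi}\max_{i<j<\ell}K\big(b_i^{j\ell},b_j^{i\ell},b_\ell^{ij}\big),
\qquad b_i^{j\ell}:=b_{ii}-b_{ij}-b_{i\ell}+b_{j\ell}.
\end{equation}
\end{theorem}

\begin{theorem}[Stability]\label{stable}
There is a universal constant $L$ such that, for any $n\geq2$, $N\geq3$ and any partition $(A_1,\ldots,A_N)$ of $\R^n$, some labeling $(P_1,\ldots,P_N)$ of a $120$ degree propeller and $N-3$ empty sets satisfies
\[
\sum_{i=1}^N\gamma_n(A_i\triangle P_i)\leq L\Big(\frac9{8\pi}-\sum_{i=1}^N\|z_i\|^2\Big)^{1/2}.
\]
The exponent $1/2$ cannot be increased.
\end{theorem}

The constants $\varepsilon$ and $L$ come from a compactness argument and are not explicit.

\subsection{Sketch of the Proof of the Main Theorem}
A maximizer consists of $k$ cones with pairwise obtuse moments (Section \ref{secfirst}). If $k\leq3$, the problem is a classical inequality for triangles (Section \ref{secthree}). We rule out $k\geq4$ by playing two estimates against each other. Neither estimate involves the weights.
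\begin{itemize}
\item[(i)] Each cell needs a definite amount of measure to produce its moment, and the total measure is $1$ (Section \ref{secmeasure}). So a partition can compete with the best propeller only if its smallest moment is short.
\item[(ii)] If the smallest moment is short compared with the area of the triangle spanned by the three largest moments, then it pays to divide the smallest cell among the three largest (Section \ref{secfour}).
\end{itemize}
Estimate (i) adapts \cite{OAI,H}. Estimate (ii) is the main new ingredient. It takes the place of the two-score bound of \cite{OAI}, \cite[Lemma 6.1]{H}, and it is strong enough to cover $k=4$ too. The two estimates are combined in Section \ref{seccount}. Theorems \ref{near} and \ref{stable} are proven in Section \ref{secnear}.

\subsection{Future Directions}
For diagonal $B$, the numbers $b_{ii}+b_{jj}-2b_{ij}$ are the effective resistances between the leaves of a star. We could not decide whether three sets suffice for every resistor network, that is, whenever $B$ is the pseudoinverse of the Laplacian of a connected weighted graph. We also leave open the range $1<q<2$ of Corollary \ref{major}. Already at $q=1.9$, the regular tetrahedral partition beats the $120$ degree propeller.

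\subsection{Statement on AI Use}
This manuscript was written by an AI system. No code was run. Each numerical claim is the evaluation of an explicit expression at a stated point.

\section{First Variation Arguments}\label{secfirst}

It is convenient to let part of the space go unused. A \emph{family} is a sequence $f=(f_i)$ of nonnegative measurable functions with $\sum_i f_i\leq1$. Partitions are identified with their indicator functions. We rescale the moments and write
\[
\zeta_i:=\sqrt{2\pi}\int xf_i(x)\,d\gamma_n(x),\qquad r_i:=\|\zeta_i\|,\qquad v_i:=b_i\zeta_i,\qquad J(f):=\sum_i b_ir_i^2.
\]
Let $\phi,\Phi$ be the standard normal density and distribution function, and let $G\sim\gamma_n$. Note that $r_i\leq\sqrt{2\pi}\int_0^\infty u\phi(u)\,du=1$.

The next lemma is the weighted form of \cite[Lemma 2.1]{H}; see also \cite[Section 2]{KN13}. The treatment of the unused region is from \cite[Remark 2.1]{KN13}, and the proof of strict obtuseness is from \cite{H}.

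\begin{lemma}\label{structure}
Let $n\geq2$, $N\geq3$ and $b_1\geq\cdots\geq b_N>0$. Then $J$ attains its maximum among families $(f_1,\ldots,f_N)$ on $\R^n$. Let $f$ be any maximizer. After permuting indices of equal weight, there is $k\geq2$ such that $r_1\geq\cdots\geq r_k>0$ and, almost everywhere, $f_i=0$ for $i>k$ and $f_i=1_{A_i}$ for $i\leq k$, where
\begin{equation}\label{cones}
A_i=\{x\in\R^n\colon\ip{v_i}{x}=\max_{j\leq k}\ip{v_j}{x}\}.
\end{equation}
Moreover,
\begin{equation}\label{obtuse}
\sum_{i=1}^k\zeta_i=0,\qquad\ip{\zeta_i}{\zeta_j}<0\quad\forall\,1\leq i<j\leq k.
\end{equation}
The vectors $v_1,\ldots,v_k$ are affinely independent, their span has dimension $k-1$, and $p_i\leq1/2$ for all $i$.
\end{lemma}

\begin{proof}
Families form a weakly compact subset of $L_2(\gamma_n)^N$, and $J$ is weakly continuous, so a maximizer $f$ exists. If $b_i>b_j$ and $r_i<r_j$, then swapping $f_i$ and $f_j$ increases $J$. This gives the ordering. Let $k$ be the number of nonzero moments. For any other family $f'$,
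\begin{equation}\label{expand}
0\geq J(f')-J(f)=2\sum_i\ip{v_i}{\zeta_i'-\zeta_i}+\sum_ib_i\|\zeta_i'-\zeta_i\|^2.
\end{equation}
Replacing $(f_i,f_j)$ by $(f_i+f_j,0)$ in \eqref{expand} shows that $v_1,\ldots,v_k$ are distinct. Also by \eqref{expand}, $f$ maximizes $f'\mapsto\int\sum_if_i'(x)\ip{v_i}{x}\,d\gamma_n(x)$. Hence $f_i=1_{A_i\setminus A_0}$ for $i\leq k$, where $A_0:=\{x\colon\max_{j\leq k}\ip{v_j}{x}\leq0\}$.

The rescaled moment of $A_0$ is $\zeta_0=-\sum_{i\geq1}\zeta_i$. Delete the $f_j$ with $j>k$, and then add $1_{A_0}$ to any one function $f_i$, $1\leq i\leq N$. Maximality gives $2\ip{\zeta_i}{\zeta_0}+\|\zeta_0\|^2\leq0$. Summing over $i$, we get $(N-2)\|\zeta_0\|^2\leq0$. Since $\ip{v_1}{x}<0$ almost everywhere on $A_0$, the set $A_0$ is null. This proves \eqref{cones} and the first part of \eqref{obtuse}.

Let $i<j\leq k$. Merging $A_j$ into $A_i$ changes $J$ by $2b_i\ip{\zeta_i}{\zeta_j}+(b_i-b_j)r_j^2$, so $\ip{\zeta_i}{\zeta_j}\leq0$. Suppose equality holds. Then $k\geq3$, $b_i=b_j$, and the merged partition is again a maximizer, so it obeys \eqref{cones} with $v_i+v_j$ in place of $v_i,v_j$. Put $x(u):=\zeta_i-u\zeta_j$ and $m(u):=\max_{\ell\leq k,\,\ell\neq i,j}\ip{v_\ell}{x(u)}$. Then $m(0)\leq0$, and $m(u)\to\infty$ as $u\to\infty$ because $\sum_{\ell\neq i,j}\ip{\zeta_\ell}{\zeta_j}=-r_j^2$. Just before $m$ first reaches $b_ir_i^2$, we have
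\[
\ip{v_j}{x(u)}<\ip{v_i+v_j}{x(u)}<m(u)<b_ir_i^2=\ip{v_i}{x(u)}.
\]
A neighborhood of $x(u)$ then lies in $A_i$ but outside the cone of $v_i+v_j$, which is impossible. This proves \eqref{obtuse}.

By \eqref{obtuse}, $\|\sum c_i\zeta_i\|^2=-\sum_{i<j}\ip{\zeta_i}{\zeta_j}(c_i-c_j)^2$. So the only linear relations among $v_1,\ldots,v_k$ are the multiples of $\sum v_i/b_i=0$, which gives the dimension and the affine independence. That relation also shows $\ip{v_i}{x}\geq0$ on $A_i$, so $p_i\leq1/2$.
\end{proof}

\section{Three Sets: Comparison with Propellers}\label{secthree}

In polar coordinates, a propeller with half angles $\beta$ is seen to have $r_i=\sin\beta_i$. The following lemma is essentially Kooi's inequality \cite{Kooi}; see also \cite{LM}.

\begin{lemma}\label{kooi}
If $b_1\geq b_2\geq b_3>0$, then $\max_{\beta\in\T}\sum_{i=1}^3b_i\sin^2\beta_i=K(b_1,b_2,b_3)$. The maximizer is unique, and it is the one described in Remark \ref{unique}.
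\end{lemma}

\begin{proof}
Let $a_i:=1/b_i$. Choose unit vectors $e_1,e_2,e_3\in\R^2$ so that $e_j,e_\ell$ make the angle $2\beta_i$ whenever $\{i,j,\ell\}=\{1,2,3\}$. Then
\[
4a_1a_2a_3\sum_{i=1}^3b_i\sin^2\beta_i=(a_1+a_2+a_3)^2-\|a_1e_1+a_2e_2+a_3e_3\|^2.
\]
If $a_3<a_1+a_2$, the last norm vanishes exactly when the $a_ie_i$ are the sides of a triangle. Otherwise its minimum is $a_3-a_1-a_2$, attained only for $e_1=e_2=-e_3$, that is, for $\beta=(\pi/2,\pi/2,0)$.
\end{proof}

Given numbers $1\geq r_1\geq r_2\geq\cdots\geq0$, put $\beta_i:=\arcsin r_i$ and $s:=\sum_{j\geq3}r_j^2$. There is a unique $\vartheta\in[0,\pi/3]$ such that
\begin{equation}\label{fill}
\beta^*:=\big(\max(\beta_1,\vartheta),\ \max(\beta_2,\vartheta),\ \vartheta\big)\in\T.
\end{equation}
Define
\[
\psi(r):=
\begin{cases}
r^2,&0\leq r\leq\sqrt3/2,\\
\frac34+\arcsin r-\frac\pi3,&\sqrt3/2\leq r\leq1.
\end{cases}
\]
Since $(\sin^2)'\leq1$, we have $\psi(\sin\beta)=\max(\sin^2\beta,\ \frac34+\beta-\frac\pi3)$ on $[0,\pi/2]$.

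\begin{lemma}\label{compare}
Let $b_1\geq\cdots\geq b_N>0$ and suppose $\sum_ib_ir_i^2\geq K(b_1,b_2,b_3)$. Then
\begin{gather}
r_1^2+r_2^2+s\geq2,\label{H0}\\
\psi(r_1)+\psi(r_2)+s\geq9/4,\label{H1}\\
\pi-\beta_1-\beta_2\leq\arcsin\sqrt s\qquad\text{if }s<1.\label{H2}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{kooi},
\begin{equation}\label{beat}
b_1r_1^2+b_2r_2^2+b_3s\geq\sum_{i=1}^3b_i\sin^2\alpha_i,\qquad\forall\,\alpha\in\T.
\end{equation}
Take $\alpha=\beta^*$. Since $\sin^2\beta_i^*\geq r_i^2$ and $b_i\geq b_3$ for $i=1,2$, we get
\begin{equation}\label{total}
r_1^2+r_2^2+s\geq\sum_{i=1}^3\sin^2\beta_i^*.
\end{equation}
The right side equals $2+2\prod_i\cos\beta_i^*$, which gives \eqref{H0}. The function $\psi(\sin\beta)-\sin^2\beta$ vanishes on $[0,\pi/3]$, so it takes the same value at $\beta_i$ and $\beta_i^*$ for $i=1,2$. Adding these two values to \eqref{total},
\[
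\psi(r_1)+\psi(r_2)+s\geq\sum_{i=1}^3\psi(\sin\beta_i^*)\geq\sum_{i=1}^3\Big(\frac34+\beta_i^*-\frac\pi3\Big)=\frac94.
\]
Finally, if $s<1$ then $r_1^2+r_2^2>1$ by \eqref{H0}, so $\beta_1+\beta_2>\pi/2$. Now \eqref{H2} follows from \eqref{beat} with $\alpha=(\beta_1,\beta_2,\pi-\beta_1-\beta_2)$.
\end{proof}

\section{Proof of the Main Theorem}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main} and Remark \ref{unique}]
Taking a product with $\R$ preserves the moments, so assume $n\geq2$. Let $f$ be any family maximizing $J$, and let $k$ be as in Lemma \ref{structure}. Lemma \ref{count} below shows that $k\leq3$. By \eqref{cones}, $f$ is then a propeller, possibly with $\beta_3=0$. Lemma \ref{kooi} gives its value and its angles.
\end{proof}

Note that this proves the bound $J\leq K$, and its equality cases, for all families.

\begin{proof}[Proof of Corollary \ref{major}]
By adding empty sets, assume $N\geq3$. Replacing $1_{A_i}$ by $(1-\varepsilon)1_{A_i}$ and using compactness of $\T$, we may assume $r_1<1$. Then $\beta^*$ from \eqref{fill} lies in $(0,\pi/2)^3$. Put $b_i:=1/\sin2\beta_i^*$ for $i\leq3$, and $b_i:=b_3$ for $i>3$. These weights are nonincreasing, since $\beta_i^*+\beta_j^*>\pi/2$ for $i\neq j$. By the law of sines, $\beta^*$ is the maximizer in Lemma \ref{kooi}. So $\sum_ib_ir_i^2\leq\sum_{i\leq3}b_i\sin^2\beta_i^*$. The terms with $\beta_i^*>\vartheta$ cancel, and all other terms have weight $b_3$. Hence $\sum_ir_i^2\leq\sum_{i\leq3}\sin^2\beta_i^*$, which proves the first assertion.

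Thus $(r_i^2)$ is weakly majorized by $(\sin^2\beta_i^*)$, and $\sum_ir_i^q\leq\sum_{i\leq3}\sin^q\beta_i^*$ for $q\geq2$. It remains to maximize $\sum\sin^q\beta_i$ over $\T$ when $q>2$. This is a classical problem on triangles (see \cite{Bottema}), and we include a solution. On the boundary of $\T$ one angle is $\pi/2$, and the maximum there is $2$. The function $\sin^q$ is first strictly convex and then strictly concave on $[0,\pi/2]$. At an interior maximum, at most one angle lies in the interior of the convex range, and the three derivatives agree. So the two largest angles have a common value $\beta\geq\pi/3$. With $u=\cos^2\beta\leq1/4$ and $m=q/2$, the sum is $(1-u)^m(2+(4u)^m)$. Its derivative has the sign of $4^mu^{m-1}(1-2u)-2$, which is unimodal, negative at $0$ and zero at $1/4$. So the maximum on $[0,1/4]$ is at an endpoint.
\end{proof}

\begin{proof}[Proof of Corollary \ref{forms}]
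Write $g_i=\ip{y_i}{G}$ and partition the space according to the first index where the maximum occurs. Then $\E\max_ig_i=\sum_i\ip{y_i}{z_i}$, and we apply Cauchy--Schwarz and \eqref{maineq}. Equality holds when $y_i/b_i$ are the moments of an optimal partition. For the second item, Khot and Naor \cite[Section 3]{KN13} proved that the left side is at most $C(B)^{-1}\max_\sigma\sum_{i,j}a_{ij}b_{\sigma(i)\sigma(j)}$, where $\sigma$ ranges over maps $\{1,\ldots,m\}\to\{1,\ldots,N\}$, and that this constant is optimal. Take $B$ diagonal.
\end{proof}

\section{Measure and Moment Constraints}\label{secmeasure}

In Sections \ref{secmeasure}--\ref{seccount}, except in Lemma \ref{area}, $(A_1,\ldots,A_k)$ is a maximizer as in Lemma \ref{structure}, with $k\geq4$. Since propellers are competitors, \eqref{H0}--\eqref{H2} hold. Recall that $\beta_i=\arcsin r_i$, and put
\[
\kappa_4:=\pi/\sqrt8,\qquad\kappa_5:=2/\sqrt3,\qquad\kappa_k:=\sqrt{\pi/2}\quad(k\geq6).
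\]

\begin{lemma}[Rearrangement]\label{rearr}
For every $i\leq k$,
\begin{equation}\label{linear}
\pi p_i\geq\frac\pi2-\kappa_k\Big(\frac\pi2-\beta_i\Big).
\end{equation}
If $k=4$, then $r_i<4p_i(1-p_i)$. If $k=5$ and $r_i=\sin^3\varphi$ with $0\leq\varphi\leq\pi/2$, then $\pi p_i\geq\varphi-\sin\varphi\cos\varphi$.
\end{lemma}

\begin{proof}
Among sets of a given measure, a half space has the longest moment. Among cones of a given measure in $\R^{k-1}$, only circular cones have the longest moment. By Lemma \ref{structure}, we may regard $A_i$ as a simplicial cone in $\R^{k-1}$, and such a cone is not circular. The model sets, with $\varphi$ denoting the angular radius of the cone, have the following data:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccc}
&r&\pi p&d(\pi p)/d(\arcsin r)\\\hline
\text{cone in }\R^3&\sin^2\varphi&\frac\pi2(1-\cos\varphi)&\frac\pi4\sqrt{1+\sin^2\varphi}\\
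\text{cone in }\R^4&\sin^3\varphi&\varphi-\sin\varphi\cos\varphi&\frac23\sqrt{1+\sin^2\varphi+\sin^4\varphi}\\
\{x_1\geq u\},\ u\geq0&e^{-u^2/2}&\pi\Phi(-u)&\sqrt{\pi/2}\,\sqrt{1-e^{-u^2}}/u
\end{array}
\]
The entries of the last column are positive and at most $\kappa_4,\kappa_5,\kappa_6$ respectively. In each row $p=1/2$ when $r=1$. All claims follow.
\end{proof}

\begin{lemma}[Removing One Set]\label{remove}
Let $\widetilde r_i:=\max\big(r_i,\frac2{\sqrt3}\psi(r_i)\big)$. For every $i\leq k$,
\begin{equation}\label{quad}
\pi p_i\geq\tfrac78\widetilde r_i+\tfrac16\psi(r_i)\geq\tfrac78r_i+\tfrac16r_i^2.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. Ehrhard's inequality.} This step follows \cite{OAI} and \cite[Lemma 5.2]{H}. What we add is the observation that the weights cancel. Put
\[
\mu:=b_i+\Big(\sum_{j\leq k,\,j\neq i}\frac1{b_j}\Big)^{-1},\qquad
\Delta:=\sqrt{2\pi}\,\E\Big(\ip{v_i}{G}-\max_{j\leq k,\,j\neq i}\ip{v_j}{G}\Big)_+.
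\]
Move each $x\in A_i$ to the cell $j\neq i$, $j\leq k$, with the largest $\ip{v_j}{x}$. Let $\eta_j$ be the resulting change in $\zeta_j$. Then $\sum_{j\neq i}\eta_j=\zeta_i$ and $\sum_{j\neq i}\ip{v_j}{\eta_j}=b_ir_i^2-\Delta$. By maximality and Cauchy--Schwarz,
\begin{equation}\label{losslow}
0\geq2(b_ir_i^2-\Delta)+\sum_{j\neq i}b_j\|\eta_j\|^2-b_ir_i^2\geq\mu r_i^2-2\Delta.
\end{equation}

By affine independence, there is $y\in\R^n$ with $\ip{y}{v_i-v_j}=1$ for all $j\leq k$, $j\neq i$. From $\sum_jv_j/b_j=0$ we get $\ip{y}{\zeta_i}=1/\mu$. Let $P(a):=\gamma_n(A_i+ay)$. Then
\[
\Delta=\sqrt{2\pi}\int_0^\infty P(a)\,da,\qquad P'(0)=-\ip{y}{z_i}=-\frac1{\mu\sqrt{2\pi}}.
\]
Ehrhard's inequality \cite{Ehrhard} says that $\Phi^{-1}\circ\gamma_n$ is concave along Minkowski combinations of convex sets. So $\Phi^{-1}\circ P$ lies below its tangent at $0$. Write $p_i=\Phi(-u)$ with $u\geq0$. Then
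\[
\Delta\leq\sqrt{2\pi}\int_0^\infty\Phi\Big(-u-\frac{a}{\mu\sqrt{2\pi}\,\phi(u)}\Big)da
=2\pi\mu\,\phi(u)\big(\phi(u)-u\Phi(-u)\big).
\]
Together with \eqref{losslow}, this gives
\begin{equation}\label{W}
r_i^2\leq W(p_i),\qquad\text{where }\ W(\Phi(-u)):=4\pi\phi(u)\big(\phi(u)-u\Phi(-u)\big).
\end{equation}

\textbf{Step 2. The case $r_i\leq\sqrt3/2$.} Here $\widetilde r_i=r_i$ and $\psi(r_i)=r_i^2$. Differentiating gives $W(0)=W'(0)=0$ and, for $p=\Phi(-u)\in(0,1/2)$,
\[
W''(p)=8\pi\frac{u\Phi(-u)}{\phi(u)}=8\pi\int_0^\infty e^{-a-a^2/(2u^2)}\,da.
\]
So $W''$ is positive and decreasing in $p$, with $W''(0+)=8\pi$. Hence $W$ increases on $(0,1/2]$, and $Q(p):=\pi p/\sqrt{W(p)}$ increases from $Q(0+)=\sqrt\pi/2$. If $r_i\geq\sqrt{W(p)}$ for some $p$, then \eqref{W} gives $p_i\geq p$ and therefore $\pi p_i\geq Q(p)r_i$. We use the following values, rounded to the digits shown.
\[
\begin{array}{cccc|cc}
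u&p=\Phi(-u)&\sqrt{W(p)}&Q(p)&\text{range of }r_i&\frac78+\frac16r_i\leq\\\hline
\infty&0&0&.8862&[0,\,.06]&.885\\
2.1&.017864&.0598&.9386&[.06,\,.372]&.937\\
1.2&.115070&.3700&.9770&[.372,\,.582]&.972\\
.9&.184060&.5795&.9978&[.582,\,.732]&.997\\
.72&.235762&.7309&1.0133&[.732,\,.816]&1.011\\
.63&.264347&.8125&1.0221&[.816,\,.87]&1.020
\end{array}
\]
In each row $Q(p)$ exceeds the last entry, which proves \eqref{quad}.

\textbf{Step 3. The case $r_i\geq\sqrt3/2$.} Now the middle term of \eqref{quad} is $(\frac7{4\sqrt3}+\frac16)\psi(r_i)<1.2\,\psi(r_i)$. Since $\kappa_k\leq\sqrt{\pi/2}$, \eqref{linear} gives $\pi p_i\geq.91+1.25(\beta_i-\frac\pi3)\geq1.2\,\psi(r_i)$.
\end{proof}

\section{Constraints on Four Cells}\label{secfour}

Section \ref{secnear} will need the next lemma for infinite families on $\R^\N$ with the product Gaussian measure, so we state it in that generality. The moments then lie in $\ell_2$.

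\begin{lemma}[Dividing One Cell Among Three]\label{area}
Let $f$ be a finite or infinite family on $\R^n$ or $\R^\N$ that maximizes $J$, with $J(f)<\infty$. Let $k\geq4$ be an index such that $t:=r_k\in(0,1)$ and
\[
0<b_k\leq\min(b_1,b_2,b_3),\qquad\ip{\zeta_1+\zeta_2+\zeta_3}{\zeta_k}\geq-t^2.
\]
Let $w_j$ be the orthogonal projection of $\zeta_j$ onto $\zeta_k^\perp$, and let $S$ be the area of the triangle with vertices $w_1,w_2,w_3$. Then
\[
S\leq\frac{27}{4\pi}\,t\Big(1-\frac35t\Big).
\]
\end{lemma}

\begin{proof}
Assume $S>0$. Let $\bar\zeta:=(\zeta_1+\zeta_2+\zeta_3)/3$, define $\bar w$ in the same way, and put
\[
M(x):=\max_{j\leq3}\ip{\zeta_j-\bar\zeta}{x}\geq0,\qquad I:=\sqrt{2\pi}\,\E[f_k(G)M(G)].
\]

\textbf{Step 1. An upper bound on $I$.} Cut $f_k$ into three pieces, according to the index $j$ that attains $M$. Let $\eta_j$ be the rescaled moment of the $j$th piece, and let $D_j:=\|\zeta_j+\eta_j\|^2-r_j^2$. Add the $j$th piece to $f_j$ if $D_j>0$, and discard it otherwise. Maximality gives $\sum_jb_j(D_j)_+\leq b_kt^2$. Since $b_j\geq b_k$ and $\eta_1+\eta_2+\eta_3=\zeta_k$,
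\[
t^2\geq\sum_{j=1}^3D_j=2I+2\ip{\bar\zeta}{\zeta_k}+\sum_{j=1}^3\|\eta_j\|^2\geq2I-\frac23t^2+\frac13t^2.
\]
That is, $I\leq\frac23t^2$.

\textbf{Step 2. A lower bound on $I$.} Let $T:=\ip{\zeta_k}{G}/t$, and let $Y$ be the projection of $G$ onto the plane spanned by the vectors $w_j-\bar w$, $j\leq3$. Then $T$ and $Y$ are independent, and
\[
\ip{\zeta_j-\bar\zeta}{G}=\xi_j+d_jT,\qquad\xi_j:=\ip{w_j-\bar w}{Y},
\]
where $\xi_1+\xi_2+\xi_3=0$ and the constants $d_j$ sum to zero. Fix $T$ and $u>0$. The event $M(G)\leq u$ confines $(\xi_1,\xi_2)$ to a right triangle with both legs of length $3u$. The map $Y\mapsto(\xi_1,\xi_2)$ multiplies areas by $2S/3$. So $Y$ is confined to a set of area $27u^2/(4S)$. Comparing with the centered disc of that area,
\[
\P(M(G)\leq u\mid T)\leq1-e^{-u^2/(2\nu^2)},\qquad\nu:=\sqrt{4\pi S/27}.
\]
For $\lambda>0$ we have $(\lambda T-M(G))_+=\int_0^\infty1_{\{M(G)\leq u<\lambda T\}}\,du$. Therefore
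\[
\sqrt{2\pi}\,\E(\lambda T-M(G))_+\leq\sqrt{2\pi}\int_0^\infty\Phi(-u/\lambda)\big(1-e^{-u^2/(2\nu^2)}\big)du=\lambda-\nu\arctan(\lambda/\nu).
\]
Since $0\leq f_k\leq1$ and $\sqrt{2\pi}\,\E[f_k(G)T]=t$, the left side is at least $\lambda t-I$. Write $t=\sin^2\varphi$ and choose $\lambda=\nu\tan\varphi$. We obtain
\[
I\geq\nu(\varphi-\sin\varphi\cos\varphi)=\nu\int_0^t\frac{\sqrt u}{\sqrt{1-u}}\,du\geq\frac23\,\nu\,t^{3/2}\Big(1-\frac35t\Big)^{-1/2}.
\]
The last step is Jensen's inequality for the weight $\sqrt u$ on $[0,t]$, whose mean is $3t/5$. Comparing with Step 1 gives $\nu^2\leq t(1-\frac35t)$, as claimed.
\end{proof}

We return to the maximizer $(A_1,\ldots,A_k)$ and bound $S$ from below. Put
\[
t:=r_k,\qquad X:=r_1^2+r_2^2+r_3^2,\qquad\tau:=\sum_{j=4}^kr_j^2,\qquad\Lambda:=\frac32X-\frac12\tau-t^2.
\]

\begin{lemma}\label{boxed}
We have
\begin{equation}\label{G1}
\boxed{(r_3^2-t^2)\,\Lambda\leq18.5\,t^2(1-.6t)^2.}
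\end{equation}
If $k=4$, there is $h\in[r_3^2-t^2,\,r_3^2]$ such that
\begin{equation}\label{G2}
\boxed{9h\max\big(1-t^2-h,\ h/2\big)\leq18.5\,t^2(1-.6t)^2.}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{obtuse}, the numbers $\alpha_j:=-\ip{\zeta_j}{\zeta_k}/t^2$, $j<k$, are positive and sum to $1$. Also $t<1$, since otherwise every $p_i$ would be $1/2$. So Lemma \ref{area} applies. As $729/(4\pi^2)<18.5$, it suffices to bound the two left sides by $4S^2$.

We have $w_j=\zeta_j+\alpha_j\zeta_k$ and $\sum_{j<k}w_j=0$. For distinct $i,j<k$, put
\[
h_j:=\|w_j\|^2=r_j^2-\alpha_j^2t^2,\qquad c_{ij}:=-\ip{w_i}{w_j}=\alpha_i\alpha_jt^2-\ip{\zeta_i}{\zeta_j}>0.
\]
Then $h_i=\sum_{j\neq i}c_{ij}$ and $h_1+h_2+h_3\geq X-t^2$. Let $h:=\min(h_1,h_2,h_3)\in[r_3^2-t^2,r_3^2]$. For the rest of this proof, reorder $w_1,w_2,w_3$ so that $h_1\geq h_2\geq h_3=h$.

The Gram determinant of $w_1-w_3$ and $w_2-w_3$ equals $4S^2$. Expanding it,
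\begin{align*}
4S^2={}&h_3(h_1+h_2+h_3+c_{12}+c_{13}+c_{23})+\big[h_1h_2-h_3^2+c_{12}(h_3-c_{12})\big]\\
&+c_{13}(2h_2-h_3-c_{13})+c_{23}(2h_1-h_3-c_{23})+2(c_{12}c_{13}+c_{12}c_{23}+c_{13}c_{23}).
\end{align*}
The bracket is concave in $c_{12}\in[0,h_2]$ and nonnegative at both ends. The second line is nonnegative since $c_{13},c_{23}\leq h_3$. Moreover,
\[
h_1+h_2+h_3-2(c_{12}+c_{13}+c_{23})=\Big\|\sum_{3<j<k}w_j\Big\|^2\leq\sum_{3<j<k}h_j\leq\tau-t^2.
\]
So $4S^2\geq h\big(\frac32(X-t^2)-\frac12(\tau-t^2)\big)=h\Lambda$. This gives \eqref{G1}, which is trivial if $\Lambda<0$.

If $k=4$, then $w_1+w_2+w_3=0$, so $4S^2=9(c_{12}c_{13}+c_{12}c_{23}+c_{13}c_{23})\geq9hc_{12}$. Here $c_{12}=\frac12(h_1+h_2+h_3)-h$. This is at least $h/2$, and by \eqref{H0} it is also at least $1-t^2-h$.
\end{proof}

\section{The Number of Sets is at Most 3}\label{seccount}

\begin{lemma}\label{count}
In Lemma \ref{structure}, $k\leq3$.
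\end{lemma}

\begin{proof}
Suppose $k\geq4$. Recall that $s=\sum_{j\geq3}r_j^2$, and put $R:=\sum_{j\geq3}r_j$. We use repeatedly that $u(1-.6u)$ increases on $[0,5/6]$.

\textbf{Step 1. Bounds on $t/r_3$.} We claim that
\begin{equation}\label{ratio}
\frac R{\sqrt s}<
\begin{cases}
1.28,&k=4,\ s\leq1/2,\\
1.44,&k=5,\ s\leq3/4,\\
5/3,&k\geq6.
\end{cases}
\end{equation}
If $s\leq3/4$, then
\[
\frac78R+\frac16s\stackrel{\eqref{quad}}{\leq}\pi(1-p_1-p_2)\stackrel{\eqref{linear}}{\leq}\kappa_k(\pi-\beta_1-\beta_2)\stackrel{\eqref{H2}}{\leq}\kappa_k\arcsin\sqrt s.
\]
So $R/\sqrt s\leq\frac87\big(\kappa_k\frac{\arcsin u}{u}-\frac u6\big)$ with $u=\sqrt s$. This bound is convex in $u$, so only the endpoints matter. For $k=4$, its values at $u=0$ and $u=1/\sqrt2$ are below $1.270$ and $1.276$. At $u=0$ and $u=\sqrt3/2$, its values are below $1.320$ and $1.431$ for $k=5$, and below $1.433$ and $1.568$ for $k\geq6$.

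Now let $k\geq6$ and $s\geq3/4$. Summing \eqref{quad} and using \eqref{H1},
\begin{equation}\label{ell1}
\widetilde r_1+\widetilde r_2+R\leq\frac87\Big(\pi-\frac38\Big)<3.17.
\end{equation}
If $r_2<1/2$, the left side is at least $\frac2{\sqrt3}(\frac94-s)+2s\geq\sqrt3+\frac32>3.2$. So $r_2\geq1/2$. Concavity of the square root on $[\frac14,\frac34]$ then gives $\widetilde r_i\geq\frac12+(\sqrt3-1)(\psi(r_i)-\frac14)$ for $i=1,2$; the bound persists for $\psi(r_i)\geq\frac34$ since $2/\sqrt3>\sqrt3-1$. By \eqref{H1},
\[
\widetilde r_1+\widetilde r_2+\frac53\sqrt s\geq1+(\sqrt3-1)\Big(\frac74-s\Big)_++\frac53\sqrt s.
\]
The right side is concave on $[\frac34,\frac74]$, exceeds $3.175$ at both ends, and increases afterwards. Comparing with \eqref{ell1} completes the proof of \eqref{ratio}.

If $t\geq\lambda r_3$ with $\lambda>0$, then summing $(r_3-r_j)(r_j-\lambda r_3)\geq0$ over $3\leq j\leq k$ gives
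\[
(1+\lambda)r_3R\geq s+(k-2)\lambda r_3^2,\qquad\text{so}\qquad\frac{R^2}s\geq\frac{4\lambda(k-2)}{(1+\lambda)^2}.
\]
The factor $4\lambda/(1+\lambda)^2$ exceeds $.848$ for $\lambda=.44$, and it exceeds $.697$ for $\lambda=.29$. So \eqref{ratio} implies
\begin{equation}\label{small}
\begin{aligned}
&t<.44\,r_3&&\text{if }k=4\text{ and }s\leq1/2,\\
&t<.29\,r_3&&\text{if }k=5\text{ and }s\leq3/4,\text{ or if }k\geq6.
\end{aligned}
\end{equation}
In the second situation, \eqref{H0} and \eqref{G1} give
\begin{equation}\label{Lam}
3-2\tau-t^2\leq\Lambda\leq\frac{18.5\,(.29)^2}{1-(.29)^2}(1-.174r_3)^2<1.7\,(1-.174r_3)^2.
\end{equation}

\textbf{Step 2. The case $k\geq6$.} By \eqref{ratio}, $s\leq r_3R\leq\frac53r_3\sqrt s$, so $\tau=s-r_3^2\leq\frac{16}9r_3^2$. Using \eqref{small}, \eqref{Lam} and $X\geq3r_3^2$,
\[
\Lambda\geq3-3.64\,r_3^2,\qquad\Lambda\geq3.52\,r_3^2.
\]
Together these imply $\Lambda>1.47$. The first one and $\Lambda<1.7$ imply $r_3>.59$. But then \eqref{Lam} gives $\Lambda<1.37$, a contradiction.

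\textbf{Step 3. The case $k=5$.} If $s\leq3/4$, then $\tau\leq1/2$ and $t^2\leq1/4$, so $3-2\tau-t^2\geq1.75$. This contradicts \eqref{Lam}. So $s>3/4$.

Suppose $t\leq.2$. Then $r_3^2\geq(s-t^2)/2\geq.355$. Since $r_4^2\leq X/3$, \eqref{H0} gives $\frac43X\geq1.96$, and so $\Lambda\geq\frac43X-\frac32t^2\geq1.9$. The left side of \eqref{G1} is then at least $(.315)(1.9)>.59$, while the right side is at most $18.5\,(.176)^2<.58$. So $t>.2$.

We now show that
\begin{equation}\label{line5}
.9\pi p_i-\psi(r_i)\geq.119,\qquad\forall\,1\leq i\leq5.
\end{equation}
If $.2\leq r_i\leq.7$, then by \eqref{quad} the left side is at least $.7875r_i-.85r_i^2$. This concave function exceeds $.12$ at both ends of the interval. If $.7\leq r_i\leq\sqrt3/2$, write $r_i=\sin^3\varphi$, so that $\varphi\geq\pi/3$. By Lemma \ref{rearr}, the left side is at least
\[
\lambda(\varphi-\sin\varphi\cos\varphi)-\sin^6\varphi,\qquad\lambda:=18\sqrt6/49<.9.
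\]
The derivative of this function is $2\sin^2\varphi\,(\lambda-3\sin^3\varphi\cos\varphi)$. On $[\pi/3,\pi/2]$ the last factor increases, and it vanishes at $\tan\varphi=\sqrt6$. So the minimum is $\lambda(\arctan\sqrt6-\sqrt6/7)-216/343\approx.12005$. Finally, if $r_i\geq\sqrt3/2$, use \eqref{linear}. Since $.9\kappa_5>1$, the resulting bound is smallest at $\beta_i=\pi/3$, where it equals $.9(\frac\pi2-\frac\pi{3\sqrt3})-\frac34\approx.1196$. This proves \eqref{line5}.

Summing \eqref{line5} gives $\sum_i\psi(r_i)\leq.9\pi-.595<2.24$, which contradicts \eqref{H1}.

\textbf{Step 4. The case $k=4$.} If $s\leq1/2$, then $1-t^2-h\geq1-s\geq1/2$, so \eqref{G2} gives $4.5(r_3^2-t^2)\leq18.5t^2$. Thus $t>.44r_3$, which contradicts \eqref{small}. So $s>1/2$.

Suppose $t\leq.35$. Then $h\geq s-2t^2\geq.255$, and the right side of \eqref{G2} is at most $18.5\,(.2765)^2<1.42$. If $h\leq.6$, the left side is at least $9h(.8775-h)$, which exceeds $1.42$ at both ends of $[.255,.6]$. If $h\geq.6$, the left side is at least $4.5h^2\geq1.62$. So $t>.35$.

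We now show that
\begin{equation}\label{line4}
3p_i-\psi(r_i)>3/16,\qquad\forall\,1\leq i\leq4.
\end{equation}
If $.35\leq r_i\leq.6$, then by \eqref{quad} the left side is at least $\frac3\pi(\frac78r_i+\frac16r_i^2)-r_i^2$. This concave function exceeds $.189$ at both ends of the interval. If $.6\leq r_i\leq\sqrt3/2$, then $.18<p_i\leq1/2$ by \eqref{quad}, and Lemma \ref{rearr} gives
\[
r_i^2<16p_i^2(1-p_i)^2=3p_i-\frac3{16}+(4p_i-1)^2\Big(p_i^2-\frac32p_i+\frac3{16}\Big)\leq3p_i-\frac3{16}.
\]
If $r_i\geq\sqrt3/2$, use \eqref{linear}. Since $3\kappa_4/\pi>1$, the resulting bound is smallest at $\beta_i=\pi/3$, where it equals $\frac34-\frac\pi{4\sqrt2}>.19$. This proves \eqref{line4}.

Summing \eqref{line4} gives $\sum_i\psi(r_i)<9/4$, which again contradicts \eqref{H1}.
\end{proof}

\section{Nearly Diagonal Matrices and Stability}\label{secnear}

Both remaining theorems rest on a compactness statement in which neither the dimension nor the number of sets is bounded. We view each $\R^n$ as a subspace of $\ell_2$.

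\begin{lemma}\label{compact}
Let $b_1^*\geq b_2^*\geq b_3^*>0$ satisfy $1/b_3^*<1/b_1^*+1/b_2^*$. For each $m\geq1$, let $\A^m$ be a finite partition of a Euclidean space, with weights $b_i^m\in(0,1]$. Suppose that the three largest weights tend to $b_1^*,b_2^*,b_3^*$, and that $\liminf_m\sum_ib_i^m(r_i^m)^2\geq K(b^*)$. After passing to a subsequence, rotating, and relabeling the sets together with their weights,
\[
b_i^m\to b_i^*,\quad\zeta_i^m\to\zeta_i^*\quad(i=1,2,3),\qquad p_1^m+p_2^m+p_3^m\to1,
\]
where the $\zeta_i^*$ are the rescaled moments of an optimal propeller for $b^*$.
\end{lemma}

\begin{proof}
Label the sets by decreasing measure, so that $p_i^m\leq1/i$, and append infinitely many empty sets of weight zero. Comparison with a half space gives $r^2\leq2\pi\phi(\Phi^{-1}(p))^2=o(p)$ for a set of measure $p\to0$. Hence $\sum_{i>\ell}(r_i^m)^2\to0$ as $\ell\to\infty$, uniformly in $m$. Rotate so that $\zeta_i^m\in\R^i$ for all $i$, and regard the sets as cylinders in $\R^\N$. Along a subsequence, for every $i$, we have $b_i^m\to b_i$ and $1_{A_i^m}\to f_i$ weakly in $L_2$. Then $f$ is a family, the moments and measures converge, and $J(f)\geq K(b^*)$.

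On the other hand, every family on $\R^\N$ has $J\leq K(b^*)$ for the weights $(b_i)$. To see this, keep finitely many functions, take conditional expectations on finitely many coordinates, and apply Section \ref{secmain}. Here $K$ is nondecreasing by Lemma \ref{kooi}, and any three of the $b_i$, sorted, are dominated by $b^*$. So $f$ is a maximizer. Discard the indices with $b_ir_i=0$. By swapping as in Lemma \ref{structure}, the others can be ordered so that $(r_i)$ and $(b_i)$ are both nonincreasing. Merging two functions shows that $\ip{\zeta_i}{\zeta_j}\leq0$ for $i\neq j$.

Suppose infinitely many indices remain. The function $1-\sum_if_i$ has rescaled moment $\zeta_0=-\sum_i\zeta_i$. Adding it to $f_i$ gives $2\ip{\zeta_i}{\zeta_0}+\|\zeta_0\|^2\leq0$, and letting $i\to\infty$ gives $\zeta_0=0$. Therefore $\ip{\zeta_1+\zeta_2+\zeta_3}{\zeta_k}\geq-r_k^2$ for all $k\geq4$. So Lemma \ref{area} applies to all large $k$, and $\|w_j-\zeta_j\|\leq r_k$ for $j\leq3$. Letting $k\to\infty$, the points $\zeta_1,\zeta_2,\zeta_3$ are collinear. One of them is then a convex combination of the other two, so its squared norm is at most $0$. This is a contradiction.

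So finitely many indices remain. There are at least three, since $K(b^*)>b_1^*+b_2^*$. Conditioning on finitely many coordinates preserves their moments and measures, and produces a finite-dimensional maximizer. By Section \ref{secmain} it is a propeller, with $\sum_{i\leq3}b_i\sin^2\beta_i=K(b^*)$. Since $b_i\leq b_i^*$, Lemma \ref{kooi} shows that $\beta$ is the maximizer for $b^*$ and that $b_i=b_i^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{near}]
Normalize $b_{11}=1$. Write $b_{ij}=\ip{u_i}{u_j}$, so that $\|u_i\|\leq1$, and let $U(x):=u_i$ for $x\in A_i$.

\textbf{Step 1. Removing the off-diagonal entries.} Let $B_0$ be the diagonal part of $B$, and let $G_\rho$ be a standard Gaussian vector having correlation $\rho$ with $G$. The Hermite expansion of $U$ shows that $H_B(\rho):=\E\ip{U(G)}{U(G_\rho)}$ is a power series in $\rho$. Its coefficients are nonnegative, their sum is at most $1$, and the linear one is $F_B(\A)$. The same holds for $B_0$, and $|H_B-H_{B_0}|\leq\varepsilon$. So, for $0<\rho<1$,
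\[
\rho F_B(\A)\leq H_B(\rho)-H_B(0)\leq2\varepsilon+\rho F_{B_0}(\A)+\rho^2.
\]
With $\rho=\sqrt\varepsilon$, we get $F_B(\A)\leq F_{B_0}(\A)+3\sqrt\varepsilon$ for every partition.

\textbf{Step 2. Maximizers are close to propellers.} Suppose the first assertion fails along a sequence of matrices and maximizing partitions with $\varepsilon\to0$. We suppress the index of the sequence. The hypothesis gives $1/b_{33}\leq\theta/(1-\theta)$, so we may assume that the three largest diagonal entries converge to some $b^*$ as in Lemma \ref{compact}. Testing with a propeller gives $2\pi C(B)\geq K(b^*)-o(1)$. By Step 1, Lemma \ref{compact} applies to the weights $b_{ii}$, and we adopt its labeling.

Let $Z:=\sum_iu_i\zeta_i^T=\sqrt{2\pi}\,\E[U(G)G^T]$, so that $2\pi F_B(\A)=\|Z\|_{HS}^2$. In this proof, put $v_i:=Z^Tu_i$. As in \eqref{expand}, maximality implies that $\ip{v_i}{x}=\max_j\ip{v_j}{x}$ for almost every $x\in A_i$. By Bessel's inequality,
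\begin{equation}\label{bessel}
\Big\|\sum_{i\geq4}u_i\zeta_i^T\Big\|_{HS}^2\leq2\pi(1-p_1-p_2-p_3)\to0.
\end{equation}
Hence $v_i\to b_i^*\zeta_i^*$ for $i\leq3$, and $\max_{j\geq4}\|v_j\|\to0$.

\textbf{Step 3. The other sets are null.} Let $x'$ be the projection of $x$ onto the plane spanned by $v_1-v_3$ and $v_2-v_3$. This plane converges to the span of the $\zeta_i^*$. Let $Yx:=Z(x-x')$ and $\eta:=\|Y\|_{HS}$. Then $\eta\to0$ by \eqref{bessel}. The triangle with vertices $b_i^*\zeta_i^*$ contains $0$ in its interior. So there is a fixed $c>0$ such that, far enough along the sequence,
\[
\max_{i\leq3}\ip{v_i}{x'}-\ip{v_j}{x'}\geq c\|x'\|,\qquad\forall\,j\geq4,\ \forall\,x.
\]
Also $|\ip{v_i}{x-x'}|=|\ip{u_i}{Yx}|\leq\|Yx\|$ for all $i$. Up to a null set, we conclude that
\begin{equation}\label{tube}
\bigcup_{j\geq4}A_j\subseteq\{x\colon c\|x'\|\leq2\|Yx\|\}.
\end{equation}
Let $U_0(x):=u_i$, where $i\leq3$ maximizes $\ip{v_i}{x}$. Then $U_0$ depends only on $x'$, and $U=U_0$ almost everywhere on $A_1\cup A_2\cup A_3$. Since $G'$ is two-dimensional and independent of $YG$, \eqref{tube} gives
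\[
\eta^2=\sqrt{2\pi}\,\E\ip{U(G)-U_0(G)}{YG}\leq\frac{4\sqrt{2\pi}}{c^2}\,\E\|YG\|^3\leq\frac{12\sqrt{2\pi}}{c^2}\,\eta^3.
\]
So $\eta=0$ eventually. By \eqref{tube} the sets $A_j$, $j\geq4$, are then null, and $(A_1,A_2,A_3)$ is a propeller with three sets of positive measure. This contradiction proves the first assertion.

The supremum $C(B)$ is always attained \cite[Section 2]{KN13}, so here it is the largest value of $C$ on a $3\times3$ principal submatrix of $B$. If only the sets $i,j,\ell$ are nonempty, then $z_i+z_j+z_\ell=0$, which gives $F_B(\A)=b_i^{j\ell}\|z_i\|^2+b_j^{i\ell}\|z_j\|^2+b_\ell^{ij}\|z_\ell\|^2$. These coefficients are positive when $B$ is entrywise close to the identity, so \eqref{nearformula} follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Let $\delta:=\frac94-\sum_ir_i^2$. If no constant $L$ works, there is a sequence of partitions violating the inequality with $L\to\infty$. The left side is at most $2$, so $\delta\to0$. Apply Lemma \ref{compact} with all weights equal to $1$. The estimates below hold far enough along the subsequence, and their implied constants are universal.

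Let $\bar\zeta$ and $M$ be as in the proof of Lemma \ref{area}. Put $d_{ij}:=\|\zeta_i-\zeta_j\|$ and $\eta^2:=3\|\bar\zeta\|^2+\sum_{j\geq4}r_j^2$, so that $\eta\to0$. Let $\ell(x)$ be the label of the set containing $x$. The range of three real numbers is half the sum of their pairwise distances, so $2\sqrt{2\pi}\,\E M(G)=\sum_{i<j\leq3}d_{ij}$. Also
\[
\sum_ir_i^2=\frac13\sum_{i<j\leq3}d_{ij}^2+\eta^2=\sqrt{2\pi}\,\E\ip{\zeta_{\ell(G)}-\bar\zeta}{G}.
\]
Combining these identities,
\begin{equation}\label{deficit}
\delta=\frac13\sum_{i<j\leq3}\Big(d_{ij}-\frac32\Big)^2+\eta^2-2\sqrt{2\pi}\,\E\big[\ip{\zeta_{\ell(G)}-\bar\zeta}{G}-M(G)\big].
\end{equation}
Let $x'$ be the projection of $x$ onto the plane spanned by the $\zeta_i-\bar\zeta$, $i\leq3$. Consider the seminorm $V(x):=|\ip{\bar\zeta}{x}|+(\sum_{j\geq4}\ip{\zeta_j}{x}^2)^{1/2}$. The limiting triangle has inradius $\sqrt3/4$, so $M(x)\geq.4\|x'\|$, while $V(x')\leq2\eta\|x'\|\leq.1\|x'\|$. The integrand in \eqref{deficit} is therefore at most $(V(G-G')-.3\|G'\|)_+$. By independence, its expectation is at most $O(\E V(G-G')^3)=O(\eta^3)$. Hence $\eta^2+\sum(d_{ij}-\frac32)^2=O(\delta)$.

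It follows that some $120$ degree propeller has rescaled moments $\zeta_i^\circ$ with $\sum_i\|\zeta_i-\zeta_i^\circ\|^2=O(\delta)$, where $\zeta_j^\circ:=0$ for $j\geq4$. Consequently,
\[
2\sqrt{2\pi}\,\E\big[\max_i\ip{\zeta_i^\circ}{G}-\ip{\zeta_{\ell(G)}^\circ}{G}\big]
=2\sum_i\ip{\zeta_i^\circ}{\zeta_i^\circ-\zeta_i}=\delta+\sum_i\|\zeta_i-\zeta_i^\circ\|^2=O(\delta).
\]
Where the two partitions disagree, the integrand is at least $\min_{i<j\leq4}|\ip{\zeta_i^\circ-\zeta_j^\circ}{G}|$. This minimum is below $u$ with probability $O(u)$. So the partitions disagree on a set of measure $O(u+\delta/u)$ for every $u>0$, and hence of measure $O(\sqrt\delta)$. This contradicts the choice of the sequence.

Finally, the propeller with half angles $(\frac\pi3+u,\frac\pi3-u,\frac\pi3)$ has $\delta=O(u^2)$ and $p_1=\frac13+\frac u\pi$. So the exponent $1/2$ is optimal.
\end{proof}

\end{document}
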